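\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\newcommand{\eup}{\mathrm{e}}
\newcommand{\iup}{\mathrm{i}}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\kl}{\mathfrak t}
\newcommand{\la}{\lambda}
\newcommand{\abs}[1]{\lvert#1\rvert}
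\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Klein's $A$-curve and a gap theorem in weight $1/2$]
{Klein's $A$-curve and a gap theorem for modular forms of weight $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klein's $z$-curve and $A$-curve are two projective models of the modular curve
$X(p)$. Adler and Ramanan conjectured that both are defined by complete linear
systems. We settle this conjecture: the system of the $A$-curve is complete if
and only if $p\not\equiv1\pmod{24}$. We also prove that the $A$-curve is always
nonsingular, and we determine all invariant linear systems on $X(p)$ of weight
at most $77/150$. To go beyond weight $1/2$ we strengthen the Serre--Stark
theorem, showing that a weakly holomorphic form of weight $1/2$ on any
congruence subgroup, with no pole worse than $q^{-1/900}$, is a linear
combination of theta series. Consequently, no strongly rational vertex operator
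algebra has effective central charge in the interval $(1,77/75]$.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $N$ be a positive integer prime to $6$. Klein's theta constants \cite{KF}
\begin{equation}\label{zdef}
z_j(\tau):=\chi_{-4}(N)\sum_{n\equiv2j\,(\mathrm{mod}\,N)}
\chi_{-4}(n)\,q^{n^2/8N}
\end{equation}
and
\begin{equation}\label{Adef}
A_j(\tau):=\chi_{12}(N)\sum_{n\equiv6j\,(\mathrm{mod}\,N)}
\chi_{12}(n)\,q^{n^2/24N}
\end{equation}
are among the oldest systems of coordinates on the modular curve $X(N)$. Here
$\chi_D$ is the Kronecker character, $\tau$ lies in the upper half-plane $\HH$,
and $q^r:=\eup(r\tau)$ with $\eup(x):=\eup^{2\pi\iup x}$. We have
$z_{-j}=-z_j$ and $A_{-j}=A_j$, and the two families span spaces $\cZ_N$ and
$\cA_N$ of dimensions $(N-1)/2$ and $(N+1)/2$. For $N\geq5$ they map $X(N)$
onto the \textit{$z$-curve} in $\PP^{(N-3)/2}$ and the \textit{$A$-curve} in
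$\PP^{(N-1)/2}$. When $N=5$, the quotient $-z_1/z_2$ is the Rogers--Ramanujan
continued fraction. When $N=7$, the two curves are Klein's plane quartic and a
space sextic.

Adler and Ramanan \cite[\S24]{AR} placed these curves in a geometric setting.
For a prime $p\geq5$ they showed that the $\SL_2(\F_p)$-invariant line bundles
on $X(p)$ are the powers of one bundle $\la$ of degree $(p^2-1)/24$, and that
the two curves are defined by irreducible subrepresentations
\begin{equation}\label{incl}
V_-\subseteq H^0\big(X(p),\la^{(p-3)/2}\big)
\quad\text{and}\quad
V_+\subseteq H^0\big(X(p),\la^{(p-1)/2}\big)
\end{equation}
of dimensions $(p-1)/2$ and $(p+1)/2$. They conjectured \cite[p.~106]{AR} that
both linear systems are complete, so that both inclusions are equalities.
Dolgachev \cite[\S2]{Dol} gives an account of this conjecture, and records it
as known only for $p=7$. For large $p$ the degrees of these bundles are about
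half of the genus, and so the Riemann--Roch theorem does not decide it.

The sections of $\la^a$ are modular forms of the fractional weight $a/p$. The
construction, which we recall in Section~\ref{Sec_Theta}, works for every
$N\geq5$ prime to $6$. If $\eta$ is Dedekind's function, then
\[
V_-=\eta^{-3/p}\cZ_p\quad\text{and}\quad V_+=\eta^{-1/p}\cA_p.
\]
The forms $\eta^{-3/N}z_j$ were studied from this point of view by Ibukiyama
\cite{Ibu}. Our first result shows that the conjecture is false, and it
measures the failure at every level.

\begin{theorem}[Sections on the $A$-curve]\label{Thm_A}
If $N\geq5$ is prime to $6$, then
\[
H^0\big(X(N),\la^{(N-1)/2}\big)=\eta^{-1/N}\bigoplus_s\cA_{N/s},
\]
where $s$ runs over the squarefree divisors of $N$ with $s\equiv1\pmod{24}$.
In particular, if $p\geq5$ is prime, then
\[
\dim H^0\big(X(p),\la^{(p-1)/2}\big)=
\begin{cases}
(p+3)/2&\text{if $p\equiv1\pmod{24}$},\\
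(p+1)/2&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{remarks}
(1) The additional section is easy to describe. The function
$\delta:=\eta^{24/p}$ is an invariant section of $\la^{12}$, and if
$p\equiv1\pmod{24}$, then $\delta^{(p-1)/24}$ is an invariant section of
$\la^{(p-1)/2}$. The work lies in showing that there are no others.

\noindent
(2) The theorem shows that $\eta^{-1/p}\cA_p$ is the only irreducible
subrepresentation of dimension $(p+1)/2$. Hence the curve defined by
\eqref{Adef} is indeed the $A$-curve of \cite{AR}.
\end{remarks}

V\'elu \cite{Vel} proved that the $z$-curve is nonsingular. We know of no
proof of the analogous statement for the $A$-curve in general, and we supply
one.

\begin{theorem}[Nonsingularity]\label{Thm_Smooth}
If $N\geq5$ is prime to $6$, then $(A_0:A_1:\dots:A_{(N-1)/2})$ is a closed
embedding of $X(N)$ in $\PP^{(N-1)/2}$.
\end{theorem}

We next consider the other powers of $\la$. Multiplication by $\delta$ gives
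obvious sections, and these turn out to be the only ones in a range which
extends past weight $1/2$.

\begin{theorem}[Invariant linear systems]\label{Thm_All}
If $p\geq5$ is prime and $0\leq a\leq77p/150$, then $H^0(X(p),\la^a)$ is the
part of degree $a$ of
\[
\CC[\delta]\oplus\CC[\delta]\,V_-\oplus\CC[\delta]\,V_+,
\]
where $\delta$, $V_-$ and $V_+$ have degrees $12$, $(p-3)/2$ and $(p-1)/2$.
\end{theorem}

\begin{remark}
This decides both inclusions in \eqref{incl}; the first is always an equality.
Since $\delta$ vanishes at the cusps, it also lists the nondegenerate
equivariant maps from $X(p)$ to projective spaces of positive degree at most
$77p(p^2-1)/3600$. They are Klein's two maps and, if $p\equiv1\pmod{24}$, the
map given by the complete system in Theorem~\ref{Thm_A}.
\end{remark}

For $a<p/2$, multiplication by a positive power of $\eta$ turns a section of
$\la^a$ into a holomorphic form of weight $1/2$, and the theorem of Serre and
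Stark \cite{SS} applies. For $a>p/2$ the required power is negative, and the
resulting form may have poles. Our main analytic result says that small poles
cannot occur.

To state it, we call $g=\eta\varphi$ a \textit{form of weight $1/2$ and level
$L$} if $\varphi$ is holomorphic on $\HH$, invariant under $\Gamma(L)$, and
meromorphic at the cusps. As $L$ varies, these are the weakly holomorphic forms
of weight $1/2$ on congruence subgroups. The group $\SL_2(\Z)$ acts on them by
\[
(g|\gamma)(\tau):=\eta(\tau)\varphi(\gamma\tau).
\]
We let $\ord(g)$ be the least exponent of $q$ which occurs in any of the
expansions $g|\gamma$, and we call $g$ \textit{holomorphic} if $\ord(g)\geq0$.

\begin{theorem}[Gap theorem]\label{Thm_Gap}
If $g$ is a form of weight $1/2$, of any level, with $\ord(g)\geq-1/900$, then
$g$ is holomorphic. It is therefore a linear combination of unary theta series.
\end{theorem}

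\begin{remarks}
(1) Orders are measured in $q$ and not in the local parameter $q^{1/L}$. The
hypothesis thus allows a principal part with about $L/900$ terms at every cusp
of $X(L)$.

\noindent
(2) We do not claim that $1/900$ is optimal, but it cannot be replaced by
$1/360$ (see Section~\ref{Sec_Examples}).
\end{remarks}

Theorem~\ref{Thm_Gap} has a consequence in conformal field theory. A vertex
operator algebra is \textit{strongly rational} if it is simple, rational,
$C_2$-cofinite, self-dual and of CFT type. Its \textit{effective central
charge} \cite{DM} is $\tilde c:=c-24h_{\min}$, where $c$ is the central charge
and $h_{\min}$ is the least conformal weight of an irreducible module. The
Virasoro minimal models have $\tilde c=1-6/rs$, with $r,s\geq2$ coprime, and
these values accumulate at $1$ from below. Kiritsis \cite{Kir} used the
Serre--Stark theorem to study the case $c=1$. We find that there is no
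accumulation from above.

\begin{corollary}\label{Cor_VOA}
There is no strongly rational vertex operator algebra with
$1<\tilde c\leq77/75$. In particular, if all conformal weights are nonnegative,
as they are in a unitary theory, then $c$ does not lie in $(1,77/75]$.
\end{corollary}

In Section~\ref{Sec_Theta} we collect facts about Klein functions, construct
$\la$, and describe the relevant spaces of holomorphic forms.
Section~\ref{Sec_Gap} contains the proofs of Theorem~\ref{Thm_Gap} and
Corollary~\ref{Cor_VOA}. There we damp a form with small poles near the cusps,
and we test the result against the spectral gap of the Laplacian of weight
$1/2$. The idea of testing a spectral gap against functions of geometric origin
is familiar in weight $0$ from the gonality bounds of Zograf \cite{Zog} and
Abramovich \cite{Abr}. We deduce Theorems~\ref{Thm_A} and \ref{Thm_All} in
Section~\ref{Sec_Sections}, and we prove Theorem~\ref{Thm_Smooth} in
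Section~\ref{Sec_Smooth}. The final section gives examples.

\section{Klein functions and theta series}\label{Sec_Theta}

We let $S$ and $T$ be the usual generators of $\SL_2(\Z)$, so that
\[
(g|S)(\tau)=(\tau/\iup)^{-1/2}g(-1/\tau)
\quad\text{and}\quad
(g|T)(\tau)=\eup(-1/24)\,g(\tau+1).
\]
For $\gamma=\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)$ we define
$\varepsilon(\gamma)$ by
$\eta(\gamma\tau)^2=\varepsilon(\gamma)(c\tau+d)\eta(\tau)^2$. This is a
character of $\SL_2(\Z)$ of order $12$ which is trivial on $\Gamma(12)$, and
$\varepsilon(T)=\eup(1/12)$. We shall often use the fact that
$n^2\equiv1\pmod{24}$ when $n$ is prime to $6$.

\subsection{Basic facts about Klein functions}

Let
\[
\vartheta(z;\tau):=\sum_{n\in\Z}\chi_{-4}(n)\,q^{n^2/8}\,\eup(nz/2)
\]
be Jacobi's odd theta function, which vanishes exactly for $z\in\Z+\tau\Z$. The
quintuple product identity is
\begin{equation}\label{quintuple}
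\sum_{n\in\Z}\chi_{12}(n)\,q^{n^2/24}\,\eup(nz/2)
=\eta(\tau)\,\frac{\vartheta(2z;\tau)}{\vartheta(z;\tau)}.
\end{equation}
For $v=(v_1,v_2)\in\Q^2\setminus\Z^2$, the \textit{Klein function} is, up to an
absolute constant,
\[
\kl_v(\tau):=\eup\big(v_1(v_1\tau+v_2)/2\big)\,
\frac{\vartheta(v_1\tau+v_2;\tau)}{\eta(\tau)^3}.
\]

\begin{theorem}[{\cite[Ch.~2, \S1]{KL}}]\label{Thm_KL}
The functions $\kl_v$ have no zeros on $\HH$, and the following are true:
\begin{enumerate}
\item If $\gamma=\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)
\in\SL_2(\Z)$, then $\kl_v(\gamma\tau)=(c\tau+d)^{-1}\kl_{v\gamma}(\tau)$.
\item If $m\in\Z^2$, then
$\kl_{v+m}=(-1)^{m_1m_2+m_1+m_2}\,\eup\big((m_2v_1-m_1v_2)/2\big)\,\kl_v$.
\item The leading exponent of $q$ in $\kl_v$ is $x(x-1)/2$, where $x$ is the
fractional part of $v_1$.
\end{enumerate}
\end{theorem}

We write the summation index as $Nn+2j$ in \eqref{zdef} and as $Nn+6j$ in
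\eqref{Adef}. Using $\chi_{-4}(n+2)=-\chi_{-4}(n)$ and
$\chi_{12}(n+6)=-\chi_{12}(n)$, together with \eqref{quintuple}, we obtain for
$N\nmid j$ that
\begin{equation}\label{zprod}
z_j=(-1)^jq^{j^2/2N}\,\vartheta(j\tau;N\tau)
=(-1)^j\eta(N\tau)^3\,\kl_{(j/N,0)}(N\tau)
\end{equation}
and
\begin{equation}\label{Aprod}
A_0=2\eta(N\tau),\qquad A_j=\eta(N\tau)\,\frac{z_{2j}}{z_j}.
\end{equation}
Hence no $A_j$ has a zero on $\HH$. We note that $\cA_1=\CC\eta$ and $\cZ_1=0$.

\begin{lemma}\label{Lem_Mult}
If $N$ is prime to $6$ and $\gamma\in\Gamma(N)$, then
\[
A_j|\gamma=\varepsilon(\gamma)^{(N-1)/2}A_j
\quad\text{and}\quad
z_j|\gamma=\varepsilon(\gamma)^{(3N-1)/2}z_j.
\]
\end{lemma}

\begin{proof}
We may assume that $N\geq5$. If
$\gamma=\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)$, then
$N\gamma\tau=\gamma'(N\tau)$, where
$\gamma'=\big(\begin{smallmatrix}a&Nb\\c/N&d\end{smallmatrix}\big)$, and
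\[
(j/N,0)\gamma'=(j/N,0)+\big(j(a-1)/N,\,jb\big).
\]
Since $N$ is odd and divides $b$, the factor in Theorem~\ref{Thm_KL}~(2) is
$(-1)^{j(a-1)(b+1)}$. This equals $1$ because $a$ and $b$ are not both even.
Therefore $\kl_{(j/N,0)}(N\tau)$ has weight $-1$ and trivial character on
$\Gamma(N)$. By the standard criterion for eta quotients
\cite[Theorem~1.64]{Ono}, the function $E:=\eta(N\tau)/\eta(\tau)^N$ has weight
$(1-N)/2$ and trivial character on $\Gamma(N)$. The lemma follows on
substituting $\eta(N\tau)=E\,\eta^N$ in \eqref{zprod} and \eqref{Aprod}.
\end{proof}

\subsection{The bundle $\la$}

From now on $N\geq5$ is prime to $6$. Real powers of $\eta$ are defined by
$\eta^r:=q^{r/24}\prod_{n\geq1}(1-q^n)^r$. The function
\[
J(\gamma,\tau):=\varepsilon(\gamma)^{-N}\,
\frac{\eta^{2/N}(\gamma\tau)}{\eta^{2/N}(\tau)}
\]
is a factor of automorphy for $\SL_2(\Z)$. It satisfies
$J(\gamma,\tau)^N=c\tau+d$ and $J(T^N,\tau)=1$, and so it defines an
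$\SL_2(\Z/N\Z)$-linearized line bundle $\la$ on $X(N)$. The sections of $\la^a$
are the holomorphic functions $f$ on $\HH$ such that
$J(\gamma,\tau)^{-a}f(\gamma\tau)$ equals $f(\tau)$ for $\gamma\in\Gamma(N)$,
and is bounded as $\im(\tau)\to\infty$ for all $\gamma\in\SL_2(\Z)$. The bundle
$\la^N$ is the bundle of modular forms of weight $1$. For $N=p$ it follows that
$\deg\la=(p^2-1)/24$, and so $\la$ is the generator found by Adler and Ramanan
(see \cite[Theorem~2.4]{Dol}).

Let $k:=N-2a$ and $g:=\eta^{k/N}f$. The definitions give
\[
(g|\gamma)(\tau)=\varepsilon(\gamma)^{-aN}\,\eta^{k/N}(\tau)\cdot
J(\gamma,\tau)^{-a}f(\gamma\tau).
\]
Since $-aN\equiv(kN-1)/2\pmod{12}$, we obtain the following.

\begin{lemma}\label{Lem_Dict}
If $k=N-2a$, then multiplication by $\eta^{k/N}$ identifies $H^0(X(N),\la^a)$
with the space of forms $g$ of weight $1/2$ and level $24N$ which satisfy
$\ord(g)\geq k/24N$ and
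\begin{equation}\label{char}
g|\gamma=\varepsilon(\gamma)^{(kN-1)/2}\,g
\quad\text{for all $\gamma\in\Gamma(N)$}.
\end{equation}
It respects the action of $\SL_2(\Z)$ up to a character.
\end{lemma}

\subsection{Holomorphic forms of weight $1/2$}

If $g$ has level $L$ and $24\mid L$, then $g(L\tau)$ transforms on
$\Gamma_1(L^2)$ with the usual theta multiplier. The theorem of Serre and Stark
therefore has the following consequence.

\begin{theorem}[{\cite[Theorem~A]{SS}}]\label{Thm_SS}
If $24\mid L$, then every holomorphic form of weight $1/2$ and level $L$ is a
finite sum
\[
\sum_s\sum_{n\in\Z}\phi_s(n)\,q^{sn^2/L},
\]
where the $s$ are squarefree positive integers and the $\phi_s$ are even
periodic functions on $\Z$.
\end{theorem}

For odd $k$, let $W_k$ be the space of holomorphic forms which satisfy
\eqref{char}. It is stable under $\SL_2(\Z)$, since $\Gamma(N)$ is normal. The
next statement can also be extracted from Skoruppa's description of the forms
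of weight $1/2$ by Weil representations \cite{Sko}. We give a direct proof.

\begin{proposition}\label{Prop_W}
If $k$ is odd, then
\[
W_k=\bigoplus_{s\equiv k\,(\mathrm{mod}\,24)}\cA_{N/s}\ \oplus
\bigoplus_{3s\equiv k\,(\mathrm{mod}\,24)}\cZ_{N/s},
\]
where $s$ runs over squarefree divisors of $N$. Each summand is stable under
$\SL_2(\Z)$. Moreover, if $p\geq5$ is prime, then $\cA_p$ and $\cZ_p$ are
irreducible.
\end{proposition}

\begin{proof}
Theta series are holomorphic at the cusps, and $N/s\equiv Ns\pmod{24}$. Thus
the summands lie in $W_k$ by Lemma~\ref{Lem_Mult}. Their sum is direct because
their exponents lie in different square classes.

Conversely, let $g\in W_k$. Taking $\gamma=T^N$ in \eqref{char} gives
$g(\tau+N)=\eup(k/24)g(\tau)$. Hence every exponent in $g$, and likewise in
$g|S$, has the form $m/24N$ with $m\equiv k\pmod{24}$. By
Theorem~\ref{Thm_SS}, $g$ is a sum over squarefree $s$ of series
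\[
g_s=\sum_{n\in\Z}\phi_s(n)\,q^{sn^2/24N}.
\]
Write $\phi_s(n)=\sum_{\xi\in\Q/\Z}\hat\phi_s(\xi)\eup(n\xi)$, and let
$P:=12N/s$. Poisson summation gives
\begin{equation}\label{Poisson}
g_s|S=\sqrt P\,\sum_{x\in\Q}\hat\phi_s(x/P)\,q^{sx^2/24N}.
\end{equation}
The functions $\phi_s$ and $\hat\phi_s$ are even, and nonzero exponents which
belong to different $s$ are distinct. We conclude that
\begin{equation}\label{support}
\phi_s(x)\neq0\ \text{ or }\ \hat\phi_s(x/P)\neq0
\quad\Longrightarrow\quad
x\in\Z\ \text{ and }\ sx^2\equiv k\pmod{24}.
\end{equation}
This is immediate for $x\neq0$. It holds for $x=0$ as well, since by
periodicity we may replace $0$ with a nonzero even integer.

Fix $s$ with $\phi:=\phi_s\neq0$. By \eqref{support}, $s$ is odd. As
$\hat\phi(x/P)$ has period $P$ in $x$, we also see that $P$ is an integer.
Therefore $s\mid3N$, and $\phi$ is a function on $\Z/P\Z$. Both $\phi(x)$ and
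$\hat\phi(x/P)$ vanish for even $x$, and the latter fact means that
$\phi(n+P/2)=-\phi(n)$. By the Chinese Remainder Theorem, $\phi$ is the product
of $\chi_{-4}$ and a function modulo $P/4$.

Suppose that $3\nmid k$. Then \eqref{support} gives $s\equiv k\pmod{24}$, and
it shows that $\phi(x)$ and $\hat\phi(x/P)$ vanish when $3\mid x$. The latter
fact means that $\phi(n)+\phi(n+P/3)+\phi(n+2P/3)=0$. Hence $\phi$ also has the
factor $\chi_{-3}$. Thus $\phi=\chi_{12}\psi$ with $\psi$ an even function
modulo $N/s$, and $g_s\in\cA_{N/s}$.

Suppose that $3\mid k$. If $3\nmid s$, then $\phi(x)$ and $\hat\phi(x/P)$ are
supported on multiples of $3$. But then $\phi$ has the period $P/3$, which is
prime to $3$, and so $\phi=0$. Therefore $s=3s'$, where $s'\mid N$ and
$3s'\equiv k\pmod{24}$. In this case $\phi=\chi_{-4}\psi$ with $\psi$ an odd
function modulo $N/s'$, and $g_s\in\cZ_{N/s'}$.

This proves the decomposition. The summands are stable because $T$ and, by
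\eqref{Poisson}, also $S$ preserve the square classes of exponents. Finally,
let $N=p$. The $A_j$ with $0\leq j<p/2$ are eigenvectors of $T$ with distinct
eigenvalues, as are the $z_j$ with $0<j<p/2$. By \eqref{Poisson}, the entries
of $S$ in these two bases are nonzero multiples of $\cos(2\pi tjj'/p)$ and
$\sin(2\pi t'jj'/p)$ respectively, for certain $t,t'$ prime to $p$. None of
them vanishes, and irreducibility follows.
\end{proof}

\section{Proofs of Theorem~\ref{Thm_Gap} and Corollary~\ref{Cor_VOA}}
\label{Sec_Gap}

\subsection{The spectral gap in weight $1/2$}

Let $24\mid L$, and write $\tau=x+\iup y$. If $u$ is a locally Lipschitz
function on $\HH$ such that $u/\eta$ is invariant under $\Gamma(L)$, then we
define
\[
\norm{u}^2:=\int_{\Gamma(L)\backslash\HH}\abs{u}^2\,y^{1/2}\,\frac{dx\,dy}{y^2}
\quad\text{and}\quad
Q(u):=\int_{\Gamma(L)\backslash\HH}
\Big\lvert2y\frac{\partial u}{\partial\bar\tau}\Big\rvert^2
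y^{1/2}\,\frac{dx\,dy}{y^2}.
\]
The holomorphic forms of level $L$ have finite norm, and they form a
finite-dimensional space $M_L$. We require the following known bound, which
comes from the Shimura correspondence \cite{Sar,Wal} and the estimate of Kim
and Sarnak \cite{KS}.

\begin{theorem}\label{Thm_Spec}
If $\norm{u}$ and $Q(u)$ are finite, and $u$ is orthogonal to $M_L$, then
\[
Q(u)\geq\Lambda\norm{u}^2,\quad\text{where}\quad
\Lambda:=\frac1{16}-\Big(\frac7{128}\Big)^2=\frac{975}{16384}.
\]
\end{theorem}

For convenience, we explain how this matches the usual formulation. Under
$u\mapsto y^{1/4}u$, the form $Q$ is the quadratic form of
$\Delta_{1/2}-3/16$, where $\Delta_{1/2}$ is the nonnegative Laplacian of
weight $1/2$. The eigenspace of $3/16$ is $y^{1/4}M_L$. On a congruence
subgroup this eigenspace contains the residual spectrum and all elementary
theta series, and the continuous spectrum is $[1/4,\infty)$. Any other
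eigenvalue $1/4+t^2$ belongs to a cusp form orthogonal to the theta series.
Its Shimura lift is a cusp form on $\mathrm{PGL}_2$ with eigenvalue
$1/4+(2t)^2$; see \cite{Sar} for the classical setting and \cite{Wal} for
arbitrary level. By \cite{KS} we have $\abs{\im(2t)}\leq7/64$, and so
$1/4+t^2\geq3/16+\Lambda$.

\subsection{Damping the poles}

Let $\kappa:=4\pi/900$ and $\alpha:=3\kappa/2$. We let $w$ be the
$\SL_2(\Z)$-invariant function on $\HH$ which is given on the standard
fundamental domain by
\[
w(\tau):=\exp\big({-\alpha}\max(y,1)\big).
\]
It is positive and locally Lipschitz. The next estimate is uniform in the
level.

\begin{lemma}\label{Lem_Damp}
If $g\neq0$ is a form of weight $1/2$ and level $L$ with $\ord(g)\geq-1/900$,
then
\[
Q(wg)<\Lambda\norm{wg}^2<\infty.
\]
\end{lemma}

\begin{proof}
Consider the function
\[
Z(\tau):=\sum_{\gamma\in\pm\Gamma(L)\backslash\SL_2(\Z)}
\abs{(g|\gamma)(\tau)}^2,
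\]
which has period $1$. The exponents $r$ in each $g|\gamma$ lie in
$\frac1{24}+\frac1L\Z$ and satisfy $r\geq-1/900$. Parseval's identity on an
interval of length $L$ gives
\[
\int_0^1Z(x+\iup y)\,dx=\sum_{r\geq-1/900}C_r\,\eup^{-4\pi ry}
\]
with $C_r\geq0$. We may therefore write this integral as
$\eup^{\kappa y}m(y)$, where $m$ is positive and nonincreasing.

We fold the two integrals onto the standard fundamental domain. Its part with
$y\leq1$ is compact, and $w$ is constant there. For $y>1$ we have
$\abs{2\,\partial w/\partial\bar\tau}=\alpha w$. Since $g$ is holomorphic on
$\HH$, both integrals are finite, and with $\beta:=2\alpha-\kappa=2\kappa$ we
find that
\[
\norm{wg}^2\geq\int_1^\infty y^{-3/2}\,\eup^{-\beta y}m(y)\,dy
\quad\text{and}\quad
Q(wg)=\alpha^2\int_1^\infty y^{1/2}\,\eup^{-\beta y}m(y)\,dy.
\]
The function
\[
h(y):=\big(\Lambda y^{-3/2}-\alpha^2y^{1/2}\big)\eup^{-\beta y}
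\]
is positive for $y<y_0:=\sqrt\Lambda/\alpha$ and negative for $y>y_0$. Thus
$h(y)m(y)\geq h(y)m(y_0)$ for all $y$, and so
\[
\Lambda\norm{wg}^2-Q(wg)\geq m(y_0)\int_1^\infty h(y)\,dy.
\]

It remains to show that the last integral is positive. Let
$\rho:=\sqrt{\pi\beta}=\pi\sqrt2/15<0.297$. We have
\[
\int_1^\infty y^{-3/2}\,\eup^{-\beta y}\,dy
\geq2-\int_0^\infty y^{-3/2}\big(1-\eup^{-\beta y}\big)\,dy=2-2\rho.
\]
Since $\alpha=3\beta/4$, we also have
\[
\alpha^2\int_1^\infty y^{1/2}\,\eup^{-\beta y}\,dy
\leq\frac{9\beta^2}{16}\cdot\frac{\sqrt\pi}{2\beta^{3/2}}=\frac{9\rho}{32}.
\]
Therefore
\[
\int_1^\infty h(y)\,dy>\frac{975}{8192}\cdot0.703-\frac9{32}\cdot0.297
>0.08366-0.08354>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Gap}]
We may assume that the level $L$ is a multiple of $24$. Suppose that
$g\notin M_L$. The space $M_L+\CC g$ has larger dimension than $M_L$, and so it
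contains some $g'\neq0$ such that $wg'$ is orthogonal to $M_L$. We have
$\ord(g')\geq-1/900$. Lemma~\ref{Lem_Damp} gives
$Q(wg')<\Lambda\norm{wg'}^2$, which contradicts Theorem~\ref{Thm_Spec}. Hence
$g$ is holomorphic, and Theorem~\ref{Thm_SS} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_VOA}]
A strongly rational vertex operator algebra has finitely many irreducible
modules. If $h_i$ is the conformal weight of the $i$th module, then its
character $\varphi_i$ has leading exponent $h_i-c/24$. By Zhu's theorem
\cite{Zhu}, the $\varphi_i$ are holomorphic on $\HH$ and their span is stable
under $\SL_2(\Z)$. By the theorem of Dong, Lin and Ng \cite{DLN}, they are
modular functions on a congruence subgroup. Choose $i$ with $h_i=h_{\min}$.
Then $g:=\eta\varphi_i$ is a form of weight $1/2$ with
$\ord(g)=(1-\tilde c)/24$. If $1<\tilde c\leq77/75$, then
$-1/900\leq\ord(g)<0$, contrary to Theorem~\ref{Thm_Gap}.
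\end{proof}

\section{Proofs of Theorems~\ref{Thm_A} and \ref{Thm_All}}\label{Sec_Sections}

Both theorems rest on the following statement, which together with
Proposition~\ref{Prop_W} gives explicit bases at every level prime to $6$.

\begin{proposition}\label{Prop_Range}
If $(N-3)/2\leq a\leq77N/150$ and $k=N-2a$, then
\[
H^0(X(N),\la^a)=\eta^{-k/N}\,W_k.
\]
\end{proposition}

\begin{proof}
We use Lemma~\ref{Lem_Dict}. The upper bound on $a$ says that
$k/24N\geq-1/900$. By Theorem~\ref{Thm_Gap}, every form attached to a section
is holomorphic, and so it lies in $W_k$. Conversely, if $g\in W_k$, then the
exponents in each $g|\gamma$ have the form $m/24N$ with $m\geq0$ and
$m\equiv k\pmod{24}$. Since $k\leq3$, this forces $m\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_A}]
We take $k=1$ in Propositions~\ref{Prop_W} and \ref{Prop_Range}. If $N=p$, then
$s=1$ contributes $\cA_p$, and $s=p$ contributes $\cA_1=\CC\eta$ precisely when
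$p\equiv1\pmod{24}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_All}]
Let $k=p-2a$. By Proposition~\ref{Prop_W}, the space $W_k$ is the direct sum of
those of the following spaces whose condition is met:
\[
\CC\eta\ \ \text{if $12\mid a$},\qquad
\cZ_p\ \ \text{if $k\equiv3\pmod{24}$},\qquad
\cA_p\ \ \text{if $k\equiv1\pmod{24}$}.
\]
Multiplication by $\eta^{-k/p}$ takes these to $\CC\delta^{a/12}$,
$\delta^{(3-k)/24}V_-$ and $\delta^{(1-k)/24}V_+$ respectively. For $k\leq3$
the theorem now follows from Proposition~\ref{Prop_Range}.

Suppose that $k\geq5$. By Lemma~\ref{Lem_Dict}, the sections correspond to
those $g\in W_k$ with $\ord(g)\geq k/24p$. These form a subrepresentation. As
the three spaces above are irreducible of different dimensions, it is a sum of
some of them. It contains neither $\cZ_p$ nor $\cA_p$, in which the exponents
$3/24p$ and $1/24p$ occur. It does contain $\eta$ when $12\mid a$, because
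$\ord(\eta)=1/24\geq k/24p$.
\end{proof}

\section{Proof of Theorem~\ref{Thm_Smooth}}\label{Sec_Smooth}

We treat $Y(N)=\Gamma(N)\backslash\HH$ and the cusps separately. By
\eqref{Aprod} and Lemma~\ref{Lem_Mult}, the affine coordinates
$u_j:=2A_j/A_0$ are functions on $Y(N)$ without zeros, and $u_j=z_{2j}/z_j$ for
$N\nmid j$.

\subsection{The open curve}

We recall the Tate normal form (see, for example, \cite{Str}). A pair $(E,P)$,
where $P$ is a point of order $N\geq4$ on an elliptic curve $E$, has a unique
model
\[
Y^2+(1-c)XY-bY=X^3-bX^2,\qquad P=(0,0),
\]
and $(b,c)$ embeds $Y_1(N)$ in the affine plane. The values $\psi_j$ of the
division polynomials at $P$ satisfy
\begin{equation}\label{Tate}
\psi_2=-b,\qquad\psi_3=-b^3,\qquad\psi_4=b^5c,
\end{equation}
as well as the usual recurrences
\begin{equation}\label{rec}
\psi_5=\psi_4\psi_2^3-\psi_3^3
\quad\text{and}\quad
\psi_6\psi_2=\psi_3\big(\psi_5\psi_2^2-\psi_4^2\big).
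\end{equation}

\begin{lemma}\label{Lem_Open}
The map $(u_1,u_2,u_3)\colon Y(N)\to\CC^3$ is an injective immersion.
\end{lemma}

\begin{proof}
To $\tau\in\HH$ we attach the curve $E=\CC/(\Z+N\tau\Z)$ and the point
$P=\tau$. This is the standard uniformization of $Y_1(N)$ composed with the
Fricke involution, which normalizes $\Gamma_1(N)$. Hence $(b,c)$ is an
immersion on $\HH$, and its fibers are the orbits of $\Gamma_1(N)$.

Let $w_j:=z_j/z_1$. By \eqref{zprod} and the expression of division polynomials
as $\pm\sigma(jz)/\sigma(z)^{j^2}$, we have $\psi_j=\mu^{j^2-1}w_j$ for some
$\mu\neq0$ which does not depend on $j$. The $w_j$ therefore satisfy
\eqref{rec}, and \eqref{Tate} gives $b=-w_3^3/w_2^8$ and $c=-w_4/w_2^5$. Now
$w_2=u_1$, $w_4=u_1u_2$ and $w_6=u_3w_3$. The second recurrence yields
$w_5=u_2^2+u_3/u_1$, and the first then determines $w_3^3$. We obtain
\begin{equation}\label{bc}
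b=\frac{u_1u_2^2+u_3-u_1^5u_2}{u_1^9}
\quad\text{and}\quad
c=-\frac{u_2}{u_1^4}.
\end{equation}
It follows that $(u_1,u_2,u_3)$ is an immersion, and that two points of $Y(N)$
with the same image differ by a power of $T$. By \eqref{Adef} we have
$u_1(\tau+1)=\eup\big((3-N)/2N\big)u_1(\tau)$. This factor is a primitive $N$th
root of unity, and so the two points coincide.
\end{proof}

\subsection{The cusps}

\begin{proof}[Proof of Theorem~\ref{Thm_Smooth}]
Let $\Phi$ denote the map in the theorem. It is equivariant for $\SL_2(\Z)$ by
Proposition~\ref{Prop_W}, and this group is transitive on the cusps. In view of
Lemma~\ref{Lem_Open}, it suffices to show that $\Phi$ is an immersion at
$\infty$ and that no other point has the image $\Phi(\infty)$.

The functions $q^{-1/24N}A_j$ are power series in the local parameter
$q^{1/N}$. The one with $6j\equiv\pm1\pmod N$ has order $0$, and all of the
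others vanish at $\infty$. The one with $6j\equiv\pm5\pmod N$ has order exactly
$1$. Thus $\Phi$ is an immersion at $\infty$, and $\Phi(\infty)$ has a single
nonzero coordinate. As no $A_j$ vanishes on $\HH$, this point is not in the
image of $Y(N)$.

Suppose that a cusp $\gamma\infty$ has the same image, where
$\gamma=\big(\begin{smallmatrix}r&*\\s&*\end{smallmatrix}\big)\in\SL_2(\Z)$,
and let $d:=\gcd(s,N)$. We can write
\[
\begin{pmatrix}N&0\\0&1\end{pmatrix}\gamma
=\begin{pmatrix}Nr/d&*\\s/d&*\end{pmatrix}
\begin{pmatrix}d&*\\0&N/d\end{pmatrix},
\]
with the first factor on the right in $\SL_2(\Z)$. By \eqref{zprod} and
Theorem~\ref{Thm_KL}~(1) and (3), the leading exponent of $q$ in
$u_j(\gamma\tau)$ is
\begin{equation}\label{cusporder}
\frac{d^2}{2N}\big(3x_j^2-x_j\big)
=\frac{d^2}{2N}\Big(3\big(x_j-\tfrac16\big)^2-\tfrac1{12}\Big),
\end{equation}
where $x_j$ is the distance from $jr/d$ to the nearest integer. This is also
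correct for $j=0$.

The nonzero coordinates of $\Phi(\gamma\infty)$ are those for which
\eqref{cusporder} is least. By assumption, the minimizing residues $j$ modulo
$N$ are the two solutions of $6j\equiv\pm1$. The set of minimizers is invariant
under $j\mapsto j+d$, and so $N/d\leq2$. Since $N$ is odd, we have $d=N$. But
then \eqref{cusporder} is least exactly when $6jr\equiv\pm1\pmod N$. Hence
$(r,s)\equiv(\pm1,0)\pmod N$, which means that $\gamma\infty=\infty$ on $X(N)$.
\end{proof}

\section{Examples}\label{Sec_Examples}

\begin{example}
Let $N=5$, and let
\[
R:=-\frac{z_1}{z_2}=q^{1/5}\prod_{n=0}^\infty
\frac{(1-q^{5n+1})(1-q^{5n+4})}{(1-q^{5n+2})(1-q^{5n+3})}.
\]
We have $u_1=-1/R$ and $u_2=u_3=R$, and so the $A$-curve is the smooth conic
$A_0^2+4A_1A_2=0$. Formula \eqref{bc} reduces to $b=c=-R^5$, the classical
parametrization of elliptic curves with a point of order $5$.
\end{example}

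\begin{example}
The smallest counterexample to the conjecture of Adler and Ramanan is $p=73$.
Here $\deg\la=222$, and the $A$-curve is a nonsingular curve of degree $7992$
in $\PP^{36}$. The bundle $\la^{36}$ has $38$ independent sections, namely
\[
\eta^{-1/73}A_0,\ \dots,\ \eta^{-1/73}A_{36}
\quad\text{and}\quad\delta^3=\eta^{72/73}.
\]
The $A$-curve is thus an isomorphic projection of a curve in $\PP^{37}$. The
invariant hyperplane meets the latter curve only in the $2664$ cusps, each with
multiplicity $3$. Since $37<77\cdot73/150$, Theorem~\ref{Thm_All} also shows
that $\la^{37}$, which has weight greater than $1/2$, has no nonzero sections.
\end{example}

\begin{example}
The Virasoro minimal models of types $(2,5)$ and $(2,9)$ have effective central
charges $2/5$ and $2/3$. Their characters are, up to powers of $q$, the
Rogers--Ramanujan products and the Andrews--Gordon products of modulus $9$. The
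tensor product has $\tilde c=16/15$, and so the proof of
Corollary~\ref{Cor_VOA} produces a form $g$ of weight $1/2$ with
\[
\ord(g)=\frac1{24}-\frac1{60}-\frac1{36}=-\frac1{360}.
\]
The infimum of the pole orders in weight $1/2$ therefore lies between $1/900$
and $1/360$. We do not know its exact value.
\end{example}

\end{document}
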